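# Poisson-Lie Structures on Jet Groups in Any Dimension and Their $r$-Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poisson-Lie structures on the groups of formal diffeomorphisms of the line were classified by Stoyanov. We treat the same problem in every dimension, for general, volume-preserving, symplectic and contact diffeomorphisms. For each of the Lie algebras $W_n,S_n,H_n,K_n$, and for all their closed subalgebras of finite codimension, we prove that every Lie-bialgebra structure is the coboundary of a unique skew-symmetric solution of the classical Yang-Baxter equation. The same holds for Poisson-Lie structures on the corresponding jet groups, and for vector fields on any smooth manifold. We then prove that every skew-symmetric solution for $W_n$ is carried by a subalgebra with a nilpotent ideal of finite codimension. For $n=1$ this yields the known classification. For $n=2$ the ideal is abelian, but functional moduli appear. For $n=3$ it need not be abelian, and its nilpotency class is unbounded as $n$ grows.

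## Introduction

A Poisson-Lie structure is the quasi-classical limit of a quantum group [D1, D2]. Finding all such structures on a given group is therefore the first step in describing its quantizations. The earlier results closest to ours concern the following cases:

(a) Finite-dimensional complex simple Lie algebras [BD].

(b) The groups of formal diffeomorphisms of the line [St1, KS], and the polynomial Witt and Virasoro algebras [Mi, Ta, Dz, NT].

(c) Generalized Witt and Hamiltonian algebras built on group algebras, with cobrackets in the uncompleted tensor square [SS, XSS]. All these structures are triangular.

(d) Current algebras [MSZ, AMSZ].

The main theorem of [St1] has two parts. First, every structure is the coboundary of a solution $r$ of the classical Yang-Baxter equation (CYBE). Second, every nonzero solution has the form $X\wedge Y$, where $X$ and $Y$ span a subalgebra. Both parts are proved by recursions on the coefficients of series in one variable. For $n\ge2$, a class of coboundary structures is constructed in [St2] and conjectured to exhaust the coboundary ones. We know of no earlier theorem describing all structures on these groups.

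We extend both parts to every $n$. The first part holds unchanged for Cartan's algebras $W_n,S_n,H_n,K_n$ and all their closed subalgebras of finite codimension (Theorems 3.1 and 4.1). Over $\mathbb C$ this covers every infinite-dimensional simple linearly compact Lie algebra [C].

The second part takes a new form, because $r$ may have infinite rank. We prove that the subalgebra spanned by the coefficients of $r$ always has a *nilpotent ideal of finite codimension*, and that this ideal spans a finite-dimensional space over its field of first integrals (Theorem 5.1). In particular, a solution of infinite rank forces an invariant foliation. The classification on the line follows in a few lines.

For $n\ge2$ we do not give a list of normal forms. We show that already in the plane the structures depend on an arbitrary function of two variables. We also show that "nilpotent" cannot be replaced by "abelian", or by any bound on the nilpotency class that is independent of $n$.

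The text is arranged as follows. Section 1 fixes the definitions, and Section 2 collects the properties of Cartan's algebras that we need. Sections 3 and 4 determine the Lie-bialgebra and Poisson-Lie structures in terms of $r$. Section 5 describes the solutions of the CYBE, and Section 6 contains the examples. Section 7 treats smooth manifolds.

## 1. Poisson-Lie theory for formal vector fields

In this section we set up the notation and record two consequences of the CYBE.

Let $k$ be a field of characteristic zero, and let $W=W_n$ be the Lie algebra of vector fields $X=\sum X^a\partial_a$ with $X^a\in k[[u_1,\dots,u_n]]$. Let $L_m$ consist of the fields with zero $m$-jet at the origin, and put $L_{-1}=W$. Then $[L_i,L_j]\subset L_{i+j}$, and the $L_m$ define the topology of $W$. The continuous dual $W^*$ is the union of the finite-dimensional spaces $W_m^*=L_m^\perp$.

The completed $l$-th tensor power of $W$ is $k[[u^{(1)},\dots,u^{(l)}]]\otimes(k^n)^{\otimes l}$, where each $u^{(i)}$ is a set of $n$ variables. For $l=2$ we call these sets $u$ and $v$. Write $X^{(i)}$ for $\operatorname{ad}X$ acting in the $i$-th factor, and put $X.\Phi=\sum_iX^{(i)}\Phi$.

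Let $jX$ be the row of the $n+n^2$ series $X^a,\ \partial_bX^a$. Then $X^{(i)}$ is a first order differential operator whose coefficients are, up to sign, the entries of $jX(u^{(i)})$. In particular, it also acts on tensors whose coefficients are quotients of power series.

Let $\mathfrak g\subset W$ be a closed subalgebra. A tensor $r$ belongs to $\mathfrak g\widehat\otimes\mathfrak g$ if and only if $(\xi\otimes1)r=(1\otimes\xi)r=0$ for all $\xi\in W^*$ vanishing on $\mathfrak g$. We denote the skew-symmetric part by $\mathfrak g\widehat\wedge\mathfrak g$.

**Definition 1.1.** A *Lie-bialgebra structure* on $\mathfrak g$ is a continuous linear map $\delta:\mathfrak g\to\mathfrak g\widehat\wedge\mathfrak g$ which satisfies the co-Jacobi identity and the cocycle condition
$$\delta([X,Y])=X.\delta(Y)-Y.\delta(X).\tag{1.1}$$

The coboundary of $r$ is the cocycle $dr(X)=X.r$. The CYBE is the equation
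$$\langle r,r\rangle:=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.\tag{1.2}$$

**Theorem 1.2 [D2].** *For $r\in\mathfrak g\widehat\wedge\mathfrak g$, the cocycle $dr$ satisfies the co-Jacobi identity if and only if $\langle r,r\rangle$ is $\mathfrak g$-invariant.*

Indeed, the co-Jacobi expression at $X$ equals $\pm X.\langle r,r\rangle$. This identity passes to completed tensors by continuity.

**Definition 1.3.** For $r\in W\widehat\wedge W$ and $\xi\in W^*$ put $T\xi=(\xi\otimes1)r$. The space $\mathfrak f=T(W^*)$ is the *carrier* of $r$, and its dimension is the *rank* of $r$.

Thus $\mathfrak f$ is spanned by the Taylor coefficients of $r$ with respect to one set of variables, and $r\in\bar{\mathfrak f}\widehat\wedge\bar{\mathfrak f}$.

**Lemma 1.4.** *Let $r\in W\widehat\wedge W$ satisfy (1.2). Then $X.r$ lies in the uncompleted product $W\otimes W$ for every $X\in\mathfrak f$, and*
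$$[T\xi,T\eta]=T(\xi\circ\operatorname{ad}T\eta-\eta\circ\operatorname{ad}T\xi).\tag{1.3}$$

*Proof.* Write $r=\sum a_i\otimes b_i$ and apply $\xi$ to the first factor of (1.2). This gives
$$(T\xi).r=-\sum_{i,j}\xi([a_i,a_j])\,b_i\otimes b_j.$$
If $\xi\in W_m^*$, then the form $\xi([\cdot,\cdot])$ belongs to $W_{m+1}^*\otimes W_{m+1}^*$. The right side is its image under $-T\otimes T$, which proves the first assertion. Applying $\eta$ to the first factor of the displayed equality gives (1.3). ∎

As in finite dimensions [D1], $\mathfrak f$ is therefore a subalgebra. The form $(T\xi,T\eta)\mapsto\xi(T\eta)$ is a nondegenerate 2-cocycle on $\mathfrak f$, and together with $\mathfrak f$ it determines $r$.

## 2. The Lie algebras of Cartan type

In this section we introduce the algebras to be studied and prove three facts about their polynomial elements.

Let $\mathfrak s$ be one of the following algebras:

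- $W_n$, with $n\ge1$;
- $S_n$, the divergence-free fields, with $n\ge2$;
- $H_n$, the fields preserving $\sum dp_i\wedge dq_i$, with $n\ge2$ even;
- $K_n$, the fields preserving $\vartheta=dz-\sum p_i\,dq_i$ up to a factor, with $n\ge3$ odd.

**Definition 2.1.** A closed subalgebra $\mathfrak g\subset W$ is *of Cartan type* if $\mathfrak g\cap L_\ell=\mathfrak s\cap L_\ell$ for one of these $\mathfrak s$ and some $\ell\ge0$.

Every closed subalgebra of finite codimension in $\mathfrak s$ is of Cartan type. So are the extensions of $S_n$ and $H_n$ by the Euler field.

For a field $\mathbb K\supset k$, let $\mathfrak s[\mathbb K]$ be the algebra of polynomial fields in $\mathfrak s$, with scalars extended to $\mathbb K$. We write its variables as $t=(t_1,\dots,t_n)$, or as $p,q,z$. It is spanned by the images of the following operators on $\mathbb K[t]$, which we denote collectively by $D$:
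$$\begin{aligned}
W_n:&\quad D_if=f\partial_i,\\
S_n:&\quad D_{ij}f=f_{t_j}\partial_i-f_{t_i}\partial_j\qquad(i\ne j),\\
H_n:&\quad Df=\sum(f_{q_i}\partial_{p_i}-f_{p_i}\partial_{q_i}),\\
K_n:&\quad Df=\sum\big((f_{q_i}+p_if_z)\partial_{p_i}-f_{p_i}\partial_{q_i}\big)+\big(f-\sum p_if_{p_i}\big)\partial_z.
\end{aligned}$$

**Lemma 2.2.** (i) *Let $w_1,\dots,w_l\in\mathbb K^n$ be distinct, let $Y_1,\dots,Y_l\in\mathfrak s[\mathbb K]$, and let $m\ge0$. Some $Y\in\mathfrak s[\mathbb K]$ has the same $m$-jet as $Y_i$ at $w_i$ for every $i$.*

(ii) *At any point of $\mathbb K^n$ the elements of $\mathfrak s[\mathbb K]$ take all values, and one of them vanishes there with invertible linear part.*

*Proof.* For (i), apply the Chinese remainder theorem to the polynomials $f$.

For (ii), note that $\mathfrak s[\mathbb K]$ is preserved by a transitive group of affine maps. For $K_n$ these are the maps $(p,q,z)\mapsto(p+a,q+b,z+c+a\cdot q)$, and in the other cases they are the translations. So it suffices to consider the origin, where all values clearly occur. The required linear fields are given by the matrices $I$, $\operatorname{diag}(1,\dots,1,1-n)$, $\operatorname{diag}(I,-I)$ and $\operatorname{diag}(1,\dots,1,2)$ respectively. ∎

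**Lemma 2.3.** *Let $\Sigma\subset\mathbb K^n$ be a finite set on which each coordinate is injective. Let $I$ be its ideal, let $a\ge1$, and put $\mathfrak b=\sum_DD(I^a)$. Suppose that at each point of $\Sigma$ at least one of $Y,Z\in\mathfrak s[\mathbb K]$ has zero $2a$-jet. Then $[Y,Z]\in[\mathfrak b,\mathfrak b]$.*

*Proof.* The field $[Y,Z]$ is a sum of terms $Dh$, with $h$ as follows:

- for $W_n$, the components of $[Y,Z]$;
- for $S_n$, the functions $Y^jZ^i-Y^iZ^j$;
- for $H_n$, the symplectic product of $Y$ and $Z$, up to sign;
- for $K_n$, the function $\vartheta([Y,Z])$.

Each $h$ is bilinear in $jY$ and $jZ$ with polynomial coefficients, so $h\in I^{2a}$. It remains to show that $D(I^{2a})\subset[\mathfrak b,\mathfrak b]$.

The space $I^{2a}$ is spanned by the squares $f^2$ with $f\in I^a$. Direct calculation gives
$$\begin{aligned}
[D_if,D_i(t_if)]&=D_i(f^2),\\
[D_{ij}f,D_{ij}(t_jf)]&=-\tfrac12D_{ij}(\partial_if^2),\\
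[Df,D(q_1f)]&=-\tfrac12D(\partial_{p_1}f^2),
\end{aligned}\tag{2.1}$$
where the last line holds for both $H_n$ and $K_n$. The first line settles the case of $W_n$.

In the other cases $n\ge2$, and it is enough to prove that $I^{2a}\subset\partial_iI^{2a}$ for each $i$. Pick $j\ne i$ and a polynomial $\sigma$ such that $t_i=\sigma(t_j)$ on $\Sigma$. For $h\in I^{2a}$, the primitive $\int_{\sigma(t_j)}^{t_i}h\,dt_i$ vanishes to order at least $2a+1$ at every point of $\Sigma$. Hence it lies in $I^{2a}$. ∎

From now on, when $\mathfrak g$ is of Cartan type, $\mathfrak p$ denotes the algebra of polynomial fields in $\mathfrak g\cap L_\ell$. It is dense in $\mathfrak g\cap L_\ell$, because $\mathfrak s$ is graded (for $K_n$ one gives $z$ weight 2). The algebra $\mathbb K\otimes\mathfrak p$ consists of the elements of $\mathfrak s[\mathbb K]$ with zero $\ell$-jet at the origin.

Take $\mathbb K$ to be the fraction field of $k[[u^{(1)},\dots,u^{(l)}]]$. Then $0,u^{(1)},\dots,u^{(l)}$ are *distinct points* of $\mathbb K^n$. For $Y=\sum a_i\otimes X_i\in\mathbb K\otimes\mathfrak p$ and $\Phi\in(\mathbb K^n)^{\otimes l}$ put
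$$Y.\Phi=\sum a_i\,(X_i.\Phi).$$
This operator depends only on the 1-jets of $Y$ at the points $u^{(i)}$. If $Y$ vanishes at all of them, the operator is $\mathbb K$-linear. It is then minus the sum of the linear parts of $Y$ at these points, each acting in its own factor.

**Lemma 2.4.** *If $\Phi\in(\mathbb K^n)^{\otimes l}$, $l\ge1$, is annihilated by $\mathfrak p\cap L_m$ for some $m$, then $\Phi=0$.*

*Proof.* By Lemma 2.2, some $Y\in\mathbb K\otimes(\mathfrak p\cap L_m)$ vanishes at $u^{(1)}$ with invertible linear part and has zero 1-jet at the other $u^{(i)}$. It acts invertibly, and $Y.\Phi=0$. ∎

## 3. Bialgebra structures on the algebras of Cartan type

In this section we show that the continuous cohomology $H^1(\mathfrak g,\mathfrak g\widehat\otimes\mathfrak g)$ vanishes. The idea of passing to the fields which vanish at a finite set of points is familiar from Gel'fand-Fuks theory [F]. We apply it at a generic pair of points, and then remove the poles of the resulting tensor.

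**Theorem 3.1.** *Let $\mathfrak g$ be of Cartan type. Every continuous 1-cocycle $\delta:\mathfrak g\to\mathfrak g\widehat\otimes\mathfrak g$ equals $dr$ for a unique $r\in\mathfrak g\widehat\otimes\mathfrak g$. It is a Lie-bialgebra structure if and only if $r$ is skew-symmetric and satisfies the CYBE.*

The proof rests on two lemmas. Let $\mathbb K$ be the fraction field of $k[[u,v]]$, and let $E=\mathbb K^n\otimes_{\mathbb K}\mathbb K^n$.

**Lemma 3.2.** *There is an $r\in E$ such that $\delta(X)=X.r$ for all $X\in\mathfrak p$.*

*Proof.* Extend $\delta$ to a $\mathbb K$-linear map $\mathbb K\otimes\mathfrak p\to E$. To each $Y\in\mathbb K\otimes\mathfrak p$ attach the derivation
$$\widehat Y=\sum_a\Big(Y^a(u)\frac{\partial}{\partial u_a}+Y^a(v)\frac{\partial}{\partial v_a}\Big)$$
of $\mathbb K$, and let it act on $\mathbb K\otimes\mathfrak p$ through the first factor. By (1.1) and the Leibniz rule,
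$$\delta\big([Y,Z]+\widehat Y(Z)-\widehat Z(Y)\big)=Y.\delta(Z)-Z.\delta(Y).\tag{3.1}$$
The derivation attached to the argument on the left is $[\widehat Y,\widehat Z]$.

Let $\mathfrak k=\{Y:\widehat Y=0\}$ be the subalgebra of fields vanishing at $u$ and $v$. By (3.1), $\delta$ is a cocycle of $\mathfrak k$. Take $\Sigma=\{0,u,v\}$ and $a=\ell+3$ in Lemma 2.3. Then $\mathfrak b$ lies in $\mathfrak k$ and acts by zero on $E$, so $\delta$ vanishes on $[\mathfrak b,\mathfrak b]$.

Let $\mathfrak k_1\subset\mathfrak k$ consist of the fields with zero $2a$-jet at $0$ and at $v$. Let $\mathfrak k_2\subset\mathfrak k$ consist of those with zero $2a$-jet at $u$. Lemma 2.2 gives $\mathfrak k=\mathfrak k_1+\mathfrak k_2$, and Lemma 2.3 gives
$$Y.\delta(Z)=Z.\delta(Y)\qquad(Y\in\mathfrak k_1,\ Z\in\mathfrak k_2).\tag{3.2}$$
The algebra $\mathfrak k_1$ acts only in the first factor of $E$, and $\mathfrak k_2$ only in the second, so the two actions commute. By Lemma 2.2 there are $Y_0\in\mathfrak k_1$ and $Z_0\in\mathfrak k_2$ which act invertibly.

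Define $r$ by $Y_0.r=\delta(Y_0)$. Taking $Y=Y_0$ in (3.2) gives $\delta(Z)=Z.r$ on $\mathfrak k_2$. Taking $Z=Z_0$ then gives $\delta(Y)=Y.r$ on $\mathfrak k_1$.

Thus $\delta'=\delta-dr$ vanishes on $\mathfrak k$, and it also satisfies (3.1). Put $Y=Y_0$ and $Z=X\in\mathfrak p$ there. The argument on the left lies in $\mathfrak k$, so $Y_0.\delta'(X)=0$. Hence $\delta'(X)=0$. ∎

**Lemma 3.3.** *If $n\ge2$, then $r\in W\widehat\otimes W$. If $n=1$, then $(uv)^br\in W\widehat\otimes W$ for some $b\ge0$.*

*Proof.* The ring $k[[u,v]]$ is factorial. Suppose that $r$ has a pole of order $e\ge1$ at a prime $\pi$. Write $r=\pi^{-e}\rho$, where $\rho$ is regular at $\pi$ and nonzero modulo $\pi$. For $X\in\mathfrak p$ the tensor
$$\delta(X)=\pi^{-e}\Big(X.\rho-e\,\frac{\widehat X(\pi)}{\pi}\,\rho\Big)\tag{3.3}$$
has no pole. Therefore $\pi$ divides $\widehat X(\pi)$.

Let $k_\pi$ be the residue field at $\pi$, and let $\bar u,\bar v\in k_\pi^n$ be the images of $u,v$. In $k_\pi$ we have
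$$\sum_a\big(X^a(\bar u)\,\overline{\pi_{u_a}}+X^a(\bar v)\,\overline{\pi_{v_a}}\big)=0$$
for all $X\in\mathfrak p$, and hence for all $X\in k_\pi\otimes\mathfrak p$. If $0,\bar u,\bar v$ were distinct, Lemma 2.2 would show that $\pi$ divides all its partial derivatives. This is impossible, since one of them has smaller order than $\pi$.

So $\pi$ divides all the $u_a$, or all the $v_a$, or all the $u_a-v_a$. For $n\ge2$ no prime does this.

For $n=1$ it remains to exclude $\pi=u-v$. Put $\rho_0(u)=\rho(u,u)\ne0$. The bracket in (3.3) must vanish at $v=u$. For $X=f\partial$ this says
$$f\rho_0'=(e+2)f'\rho_0.\tag{3.4}$$
Taking $f=u^m$ for two different $m>\ell$ gives $\rho_0=0$, a contradiction. ∎

*Proof of Theorem 3.1.* Put $W'=W$ if $n\ge2$, and $W'=u^{-b}W$ if $n=1$. Then $r\in W'\widehat\otimes W'$. Let $\xi$ be a continuous functional on $W'$ which vanishes on $\mathfrak g$. For large $m$ and $X\in\mathfrak p\cap L_m$ we have $\xi\circ\operatorname{ad}X=0$, and hence
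$$0=(\xi\otimes1)\delta(X)=[X,(\xi\otimes1)r].$$
By Lemma 2.4, $(\xi\otimes1)r=0$. In the same way $(1\otimes\xi)r=0$, so $r\in\mathfrak g\widehat\otimes\mathfrak g$.

By continuity, $\delta'=\delta-dr$ vanishes on $\mathfrak g\cap L_\ell$. For $X\in\mathfrak g$ and $Y\in\mathfrak p\cap L_{\ell+1}$ we get $Y.\delta'(X)=\delta'([Y,X])=0$. So $\delta'=0$ by Lemma 2.4. The same lemma shows that $r$ is unique.

If $\delta$ is skew-symmetric, then $r+r^{21}$ is invariant, hence zero. By Theorem 1.2 and Lemma 2.4 with $l=3$, the co-Jacobi identity is then equivalent to $\langle r,r\rangle=0$. ∎

*Remark.* Some hypothesis on $\mathfrak g$ is necessary. The current algebra $\mathfrak{sl}_2[[z]]$ is a closed algebra of vector fields, and Yang's solution $\Omega/(z-z')$ defines a bialgebra structure on it [D2]. This structure is not a coboundary: the cobracket of $zx$, for $0\ne x\in\mathfrak{sl}_2$, does not vanish at $z=z'=0$.

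## 4. Poisson-Lie structures on the jet groups

In this section $k=\mathbb R$, and we pass from the algebras to the groups. Groups which move the origin exist only as formal groups, and for them we regard Theorem 3.1 as the answer.

Let $G=\varprojlim G_m$. Here $G_m$ is a closed subgroup of the group of $m$-jets of diffeomorphisms of $(\mathbb R^n,0)$, and each map $G_{m+1}\to G_m$ is onto. The groups need not be connected. The tangent space of $G$ at the identity is a closed subalgebra $\mathfrak g\subset L_0$.

As in [St1], put $C^\infty(G)=\bigcup_mC^\infty(G_m)$. A *Poisson-Lie structure* is a bivector field $\omega$ which defines a Poisson bracket on $C^\infty(G)$ and satisfies
$$\omega_{xy}=(L_x)_*\omega_y+(R_y)_*\omega_x.\tag{4.1}$$
We do not assume that $\omega$ descends to the groups $G_m$.

**Theorem 4.1.** *Suppose that $\mathfrak g$ is of Cartan type. The formula $\omega_x=(L_x)_*r-(R_x)_*r$ is a bijection from the solutions $r\in\mathfrak g\widehat\wedge\mathfrak g$ of the CYBE onto the Poisson-Lie structures on $G$.*

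In terms of generating series these are the brackets
$$\{x^i(u),x^j(v)\}=\sum_{a,b}r^{ab}(u,v)\frac{\partial x^i(u)}{\partial u_a}\frac{\partial x^j(v)}{\partial v_b}-r^{ij}(x(u),x(v))\tag{4.2}$$
introduced in [St1, St2].

*Proof.* Put $\eta(x)=(R_x)_*^{-1}\omega_x\in\mathfrak g\widehat\wedge\mathfrak g$. Then (4.1) reads
$$\eta(xy)=\eta(x)+\operatorname{Ad}_x\eta(y).\tag{4.3}$$
Every Taylor coefficient of $\eta$ lies in $C^\infty(G)$. So each coefficient of (4.3) is an identity on some $G_m\times G_m$, and can be differentiated there. It follows that the derivative of $\eta$ at the identity is a continuous 1-cocycle of $\mathfrak g$.

The derivative of $x\mapsto\operatorname{Ad}_xr-r$ is $-dr$, the sign coming from the usual convention for the bracket of vector fields. By Theorem 3.1 we can therefore choose a skew-symmetric $r$ such that
$$\eta'(x)=\eta(x)-\operatorname{Ad}_xr+r$$
has zero derivative at the identity.

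The map $\eta'$ also satisfies (4.3). Differentiating in $y$ at the identity shows that its derivative vanishes everywhere. Differentiating in $x$ at the identity then shows that $\eta'(y)$ is $\mathfrak g$-invariant. By Lemma 2.4, $\eta'=0$. Thus $\omega$ has the stated form, with a unique $r$.

Every bivector of this form satisfies (4.1) and descends to each $G_m$. There it is Poisson if and only if the image of $\langle r,r\rangle$ is $\operatorname{Ad}$-invariant [D1, LW]. By Lemma 2.4 this holds for all $m$ exactly when $\langle r,r\rangle=0$. ∎

**Corollary 4.2.** *Every Poisson-Lie structure on $G$ is a projective limit of Poisson-Lie structures on the $G_m$. A change of coordinates which normalizes $G$ carries one structure to another if and only if it carries the first $r$-matrix to the second.*

## 5. The solutions of the classical Yang-Baxter equation

In this section we describe the $r$-matrices which appear in Theorems 3.1 and 4.1. Let $F$ be the fraction field of $k[[u]]$, and let $W_F$ be the space of vector fields with coefficients in $F$.

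**Theorem 5.1.** *Let $r\in W_n\widehat\wedge W_n$ satisfy the CYBE, and let $\mathfrak f$ be its carrier. Then $\mathfrak f$ has a nilpotent ideal $\mathfrak n$ which contains $\mathfrak f\cap L_m$ for some $m$, and so has finite codimension. Moreover, if*
$$C=\{c\in F:\ X(c)=0\text{ for all }X\in\mathfrak n\}$$
*is the field of first integrals of $\mathfrak n$, then $C\mathfrak n$ is a finite-dimensional Lie algebra over $C$.*

Makedonskyi and Petravchuk [MP, Theorem 1] showed that the second conclusion holds for any nilpotent algebra of vector fields. Here nilpotency is not known in advance. We shall derive finite dimensionality from the CYBE and deduce nilpotency from it. The proof is divided into lemmas.

**Lemma 5.2.** *The algebra $\mathfrak f\cap L_1$ is an increasing union of finite-dimensional nilpotent subalgebras.*

*Proof.* The operators in $\operatorname{ad}L_1$ preserve $L_m$. So by (1.3) the finite-dimensional space $T(W_m^*)\cap L_1$ is a subalgebra. The $i$-th term of its lower central series lies in $L_i$, and is therefore zero for large $i$. ∎

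The $F$-spans of the sets $j(\mathfrak f\cap L_m)$ form a decreasing chain of subspaces of $F^{n+n^2}$. Choose $m_0\ge1$ such that this chain is constant for $m\ge m_0$, and put $\mathfrak a=\mathfrak f\cap L_{m_0}$. We have $\mathfrak a=0$ exactly when $r$ has finite rank, and in that case we take $\mathfrak n=0$.

Assume now that $\mathfrak a\ne0$. Choose $X_1,\dots,X_d\in\mathfrak a$ such that the $jX_i$ form a basis of the $F$-span of $j\mathfrak a$. Let $C$ be the field of first integrals of $\mathfrak a$. It is also the field of first integrals of $\mathfrak f\cap L_m$ for every $m\ge m_0$.

Let $F'$ be the copy of $F$ in the variables $v$, and let $\mathbb K$ and $E$ be as in Section 3. Put
$$R=F\otimes_kF'\subset\mathbb K,\qquad\mathfrak a'=F'\otimes_k\mathfrak a.$$
These tensor products are not completed. By Lemma 5.2, $\mathfrak a'$ is a locally nilpotent Lie algebra over $F'$.

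An element $Y=\sum b_i\otimes Y_i$ of $\mathfrak a'$ acts on $R$ as a derivation in the variables $u$. It acts on $E$ by $Y^{(1)}=\sum b_i(v)Y_i^{(1)}$. Both actions are representations of $\mathfrak a'$, and $[Y^{(1)},f]=Y(f)$ for $f\in R$. Define
$$\mathfrak c=\Big\{\sum b_i\otimes Y_i\in\mathfrak a':\ \sum b_i(v)\,jY_i(v)=0\Big\}.$$

**Lemma 5.3.** (i) *The space $\mathfrak c$ is a subalgebra of finite codimension in $\mathfrak a'$ over $F'$.*

(ii) *For $Y\in\mathfrak c$, the tensor $Y^{(1)}r$ has coefficients in $R$.*

(iii) *There is a nonzero $\Delta\in R$ such that $\Delta X^{(1)}$ lies in the $R$-span of $\mathfrak c^{(1)}$ for every $X\in\mathfrak a'$.*

*Proof.* (i) The space $\mathfrak c$ is cut out by $n+n^2$ linear conditions. They say that $Y$, regarded as a field in $u$, has zero 1-jet at $u=v$. This property is preserved by brackets.

(ii) For $Y\in\mathfrak c$ the operator $\sum b_i(v)Y_i^{(2)}$ is zero. Hence $Y^{(1)}r=\sum b_i(v)\,(Y_i.r)$, and Lemma 1.4 applies.

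(iii) Extend the order of a power series to a valuation of $F$. For $X\in\mathfrak a$, the coordinates of $jX$ in the basis $jX_i$ are fixed $F$-linear combinations of the entries of $jX$. They therefore have positive order when $X\in\mathfrak a\cap L_m$ with $m$ large. By the choice of $m_0$ we can thus find $Y_1,\dots,Y_d\in\mathfrak a$ such that
$$jY_i=\sum_lM_{il}\,jX_l,\qquad\det M\ne0,$$
where all the $M_{il}\in F$ have positive order.

The elements $Z_i=1\otimes Y_i-\sum_lM_{il}(v)\otimes X_l$ lie in $\mathfrak c$, and
$$Z_i^{(1)}=\sum_l\big(M_{il}(u)-M_{il}(v)\big)X_l^{(1)}.$$
Put $\Delta=\det(M(u)-M(v))$. The order in the variables $v$ is a valuation of $\mathbb K$. It is zero on $F\setminus\{0\}$ and positive on the $M_{il}(v)$. So $\Delta-\det M(u)$ has positive valuation, and $\Delta\ne0$. The $X_l^{(1)}$ span the same $R$-module as $\mathfrak a'^{(1)}$, so Cramer's rule gives (iii). ∎

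The next lemma is the main step. It replaces $\Delta$ by a denominator which is a first integral in the variables $u$.

**Lemma 5.4.** *For every $X\in\mathfrak a$ there is a nonzero $c\in C\otimes_kF'$ such that $cX^{(1)}r$ has coefficients in $R$.*

*Proof.* Let $R'\subset\mathbb K$ be obtained from $R$ by inverting the nonzero elements of $C\otimes_kF'$.

We first show, by a standard argument of differential Galois theory, that a nonzero $\mathfrak a$-stable ideal of $R'$ contains 1. Choose in the ideal a nonzero element $\sum_{i=1}^pf_i\otimes g_i$ of $R$ with $p$ minimal. The $g_i$ are then linearly independent over $k$, and we may assume that $f_1=1$. Applying any element of $\mathfrak a$ gives a shorter element of the ideal, which must be zero. So all the $f_i$ lie in $C$, and the chosen element is invertible in $R'$.

Next, there is a chain of subalgebras
$$\mathfrak c=\mathfrak c_0\subset\mathfrak c_1\subset\dots\subset\mathfrak c_s=\mathfrak a',\qquad[\mathfrak c_i,\mathfrak c_{i-1}]\subset\mathfrak c_{i-1}.$$
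Indeed, by local nilpotency, $\mathfrak c_{i-1}$ acts by nilpotent operators on the finite-dimensional space $\mathfrak a'/\mathfrak c_{i-1}$. If this space is nonzero, Engel's theorem provides a nonzero invariant vector. We adjoin a representative of it to obtain $\mathfrak c_i$.

Let $\mathcal D_i$ be the $R'$-module of operators spanned by $\mathfrak c_i^{(1)}$. We prove that $\mathcal D_i=\mathcal D_s$ by descending induction on $i$. Assume this for some $i\ge1$, and consider the ideal
$$J=\{f\in R':\ f\mathcal D_i\subset\mathcal D_{i-1}\}.$$
It contains $\Delta$, by Lemma 5.3(iii).

For $Y\in\mathfrak c_i$, both $\mathcal D_i$ and $\mathcal D_{i-1}$ are stable under commutation with $Y^{(1)}$. The identity
$$Y(f)P=[Y^{(1)},fP]-f[Y^{(1)},P]\qquad(P\in\mathcal D_i)$$
shows that $J$ is stable under $\mathfrak c_i$. Since $\mathcal D_i=\mathcal D_s$, every element of $\mathfrak a$ acts on $R'$ as an $R'$-linear combination of elements of $\mathfrak c_i$. So $J$ is stable under $\mathfrak a$. Hence $1\in J$, that is, $\mathcal D_{i-1}=\mathcal D_i$.

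We conclude that $X^{(1)}\in\mathcal D_0$ for all $X\in\mathfrak a$. By Lemma 5.3(ii), $X^{(1)}r$ has coefficients in $R'$. ∎

**Lemma 5.5.** *For every $X\in\mathfrak a$, the $C$-span of $[X,\mathfrak f]$ is finite-dimensional.*

*Proof.* Clear the denominators in $v$ in Lemma 5.4. We obtain a finite sum
$$c\,X^{(1)}r=\sum_{i=1}^pA_i(u)\otimes B_i(v),\qquad A_i\in W_F,\quad B_i\in W,\quad0\ne c\in C\otimes_kk[[v]].$$
Expand both sides in powers of $v$. Let $\lambda:W_F\to C$ be a $C$-linear functional vanishing on all the $A_i$, and apply it to the first factor of each coefficient. This operation commutes with multiplication by $c$. Since $C[[v]]$ has no zero divisors, $\lambda$ annihilates all the coefficients of $X^{(1)}r$. These coefficients span $[X,\mathfrak f]$, so $[X,\mathfrak f]\subset\sum CA_i$. ∎

*Proof of Theorem 5.1.* The space $C\mathfrak a$ is a locally nilpotent Lie algebra over $C$. Consider the $C$-linear map
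$$C\mathfrak a\to W_F^{\,d},\qquad Y\mapsto([X_1,Y],\dots,[X_d,Y]).$$
Its image is finite-dimensional by Lemma 5.5.

Its kernel commutes with $\mathfrak a$, because $\operatorname{ad}\mathfrak a\subset\sum F\operatorname{ad}X_i$. Take a minimal $F$-linear relation $Y_1+f_2Y_2+\dots+f_pY_p=0$ among given elements of the kernel. Applying $\operatorname{ad}\mathfrak a$ shows that all the $f_i$ lie in $C$. So elements of the kernel which are independent over $C$ are independent over $F$, and the kernel has dimension at most $n$. Therefore $C\mathfrak a$ is finite-dimensional, and hence nilpotent.

The spaces $C(\mathfrak f\cap L_m)$, $m\ge m_0$, now stabilize to a nilpotent algebra $N$. Since $[\mathfrak f,\mathfrak f\cap L_{m+1}]\subset\mathfrak f\cap L_m$, the algebra $\mathfrak f$ preserves $C$. For the same reason, the formula $[Y,cX]=Y(c)X+c[Y,X]$ shows that $[\mathfrak f,N]\subset N$.

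Put $\mathfrak n=\mathfrak f\cap N$. This is a nilpotent ideal containing $\mathfrak f\cap L_m$ for large $m$. Its field of first integrals is $C$, and $C\mathfrak n=N$. ∎

**Corollary 5.6.** *Every structure in Theorems 3.1 and 4.1 is given by an $r$-matrix $r_0+r_1$, where $r_0$ has finite rank and $r_1\in\bar{\mathfrak n}\widehat\wedge\bar{\mathfrak n}$ for a closed nilpotent algebra $\bar{\mathfrak n}$. If $r$ has infinite rank, then $F\mathfrak n$ is an $\mathfrak f$-invariant meromorphic foliation with a nonconstant first integral, and $1\le\dim_FF\mathfrak n\le n-1$.*

*Proof.* The first statement holds because $\bar{\mathfrak n}$ has a finite-dimensional complement in $\bar{\mathfrak f}$. If the rank is infinite, then $\mathfrak n$ is infinite-dimensional over $k$, so $C\ne k$. The space $F\mathfrak n$ is nonzero, involutive and $\mathfrak f$-invariant. It annihilates a nonconstant function, so it is a proper subspace of $W_F$. ∎

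**Corollary 5.7.** *If $n=2$, then $\mathfrak n$ is abelian. More precisely, $\mathfrak n\subset CY$ for a single field $Y\in\mathfrak n$.*

*Proof.* Suppose that $\mathfrak n\ne0$, and let $Y\ne0$ be central in $\mathfrak n$. By Corollary 5.6, $F\mathfrak n=FY$. If $fY\in\mathfrak n$, then $[Y,fY]=0$ gives $Y(f)=0$, so $f\in C$. ∎

**Corollary 5.8.** *If $n=1$, every nonzero skew-symmetric solution is $X\wedge Y$, where $X$ and $Y$ span a subalgebra. The group of formal diffeomorphisms of the line tangent to the identity has no nonzero Poisson-Lie structure.*

*Proof.* The rank is finite by Corollary 5.6, so $\mathfrak f\cap L_1$ is nilpotent. Commuting fields on the line are proportional, whence $\dim(\mathfrak f\cap L_1)\le1$ and $\dim\mathfrak f\le3$. The rank of a skew-symmetric tensor is even. So it equals 0 or 2, and it equals 0 when $\mathfrak f\subset L_1$. For the second statement apply Theorem 4.1 with $\mathfrak g=L_1$. ∎

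The first statement of Corollary 5.8 is the rank two form found in [St1, Theorems 4.5 and 6.2].

## 6. Solutions of infinite rank

In this section we show in what sense Theorem 5.1 cannot be improved. All the examples lie in $L_0\widehat\wedge L_0$, so for $k=\mathbb R$ they define Poisson-Lie structures by (4.2).

**Proposition 6.1.** *Let $n=2$, with coordinates $x,y$. For every skew-symmetric series $\varphi(x,x')$ divisible by $xx'$, the tensor $r_\varphi=\varphi\,\partial_y\otimes\partial_{y'}$ satisfies the CYBE. If a change of coordinates carries $r_\varphi\ne0$ to $r_{\tilde\varphi}$, then*
$$\tilde\varphi(g(x),g(x'))=a(x)a(x')\,\varphi(x,x')$$
*for some series $g$ and $a$ in one variable.*

*Proof.* The fields $f(x)\partial_y$ commute with each other, which gives the CYBE. A change of coordinates $(g,h)$ as in the statement takes some nonzero field of this form to another one. This forces $g_y=0$ and $h_y=a(x)$, and the formula follows. ∎

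The $m$-jets of $\varphi$ depend on about $m^2/4$ parameters, while those of $(g,a)$ depend on $2m+1$. So the equivalence classes in the plane do not form a finite-dimensional family.

The next two examples are built from Yang's solution, with a numerator chosen to cancel the pole. We write $z_{ij}=z_i-z_j$, and we use the following observation.

(∗) Let $\xi$ be a continuous functional on $k[[z_1]]$, and expand $1/z_{12}$ in powers of $z_1$. Then $\xi(f(z_1)/z_{12})$ is a Laurent polynomial in $z_2$ for every series $f$. Moreover, $\xi(1/z_{12})=-\sum_i\xi(z_1^i)z_2^{-i-1}$ vanishes only if $\xi=0$.

**Proposition 6.2.** *For $n=3$ there is a solution whose carrier has no abelian subalgebra of finite codimension.*

*Proof.* The fields $P=z\partial_x$, $Q=x\partial_y$ and $Z=[P,Q]=z\partial_y$ span a Heisenberg algebra over $k[[z]]$. Put
$$U(z)=e^zP+e^{2z}Q,\qquad V_{ij}=\frac{U(z_i)-U(z_j)}{z_{ij}},\qquad r=V_{12}\otimes Z-Z\otimes V_{12}.$$
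Here $P,Q,Z$ are treated as a constant basis, and $z_i$ is the variable in the $i$-th factor.

Then $\langle r,r\rangle$ is $Z\otimes Z\otimes Z$ times the coefficient of $P\wedge Q$ in
$$V_{12}\wedge V_{13}-V_{12}\wedge V_{23}+V_{13}\wedge V_{23}=(V_{13}-V_{12})\wedge(V_{23}-V_{12}).$$
This is zero, because $z_{13}(V_{13}-V_{12})=z_{23}(V_{23}-V_{12})$.

The carrier contains the Taylor coefficients of $V_{12}$ in $z_2$. Suppose that a continuous functional $(\xi,\eta)$ on $k[[z_1]]P\oplus k[[z_1]]Q$ annihilates them all. Then
$$\xi(1/z_{12})\,e^{z_2}+\eta(1/z_{12})\,e^{2z_2}$$
is a Laurent polynomial. Distinct exponentials are linearly independent over $k(z_2)$, so $\xi=\eta=0$ by (∗).

Hence $\bar{\mathfrak f}$ contains $k[[z]]P$ and $k[[z]]Q$. The closure of any subalgebra of finite codimension in $\mathfrak f$ therefore contains nonzero fields $fP$ and $gQ$. These do not commute. ∎

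**Proposition 6.3.** *For every $s\ge1$ there are an $n$ and a solution for $W_n$ such that every nilpotent subalgebra of finite codimension in its carrier has class at least $s$.*

*Proof.* Let $B$ be the even part of the exterior algebra on $\theta_1,\dots,\theta_s,\eta_1,\dots,\eta_s$, and let $\tau:B\to k$ be the top coefficient. The algebra $B$ is commutative, and the form $\tau(bb')$ is nondegenerate. Its inverse $\gamma\in B\otimes B$ is symmetric and satisfies
$$(b\otimes1)\gamma=(1\otimes b)\gamma,\qquad(1\otimes\tau)\gamma=1.$$
It follows that $\gamma^{12}\gamma^{13}=\gamma^{12}\gamma^{23}=\gamma^{13}\gamma^{23}$. Call this element $\Gamma$. Multiplying $\gamma$ or $\Gamma$ by $b\in B$ gives the same result in every factor.

The Lie algebra $\mathfrak q=\mathfrak{sl}_2\otimes B$ has zero centre, so its adjoint representation realizes it by linear vector fields. Adding a coordinate $z$ makes $\mathfrak q[[z]]$ a closed subalgebra of $L_0\subset W_n$, with $n=\dim\mathfrak q+1$. Put
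$$\alpha(z)=\sum_{a=1}^se^{az}\theta_a,\qquad\beta(z)=\sum_{b=1}^se^{(s+1)bz}\eta_b,\qquad\kappa_{ij}=\frac{\alpha_{ij}\beta_{ij}}{z_{ij}},$$
where $\alpha_{ij}=\alpha(z_i)-\alpha(z_j)$ and $\beta_{ij}=\beta(z_i)-\beta(z_j)$. Then $\kappa_{12}=-\kappa_{21}$ is a power series with coefficients in $B$. Let $\Omega$ be the Casimir tensor of $\mathfrak{sl}_2$, and define $r=\Omega\otimes\kappa_{12}\gamma$.

Since $[\Omega^{12},\Omega^{13}]=-[\Omega^{12},\Omega^{23}]=[\Omega^{13},\Omega^{23}]$, we have
$$\langle r,r\rangle=[\Omega^{12},\Omega^{13}]\otimes(\kappa_{12}\kappa_{13}-\kappa_{12}\kappa_{23}+\kappa_{13}\kappa_{23})\,\Gamma.$$
The $\alpha_{ij}$ are odd and $\alpha_{13}=\alpha_{12}+\alpha_{23}$. Hence $\alpha_{12}\alpha_{13}=\alpha_{12}\alpha_{23}=\alpha_{13}\alpha_{23}$, and the same holds for $\beta$. The three terms in the bracket thus have equal numerators. Their sum vanishes because
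$$\frac1{z_{12}z_{13}}-\frac1{z_{12}z_{23}}+\frac1{z_{13}z_{23}}=0.$$

The carrier contains $x\otimes w$ for every $x\in\mathfrak{sl}_2$ and every Taylor coefficient $w$ of $\kappa_{12}$ in $z_2$. Suppose that a continuous functional $(\xi_{ab})$ on $\bigoplus k[[z_1]]\theta_a\eta_b$ annihilates all such $w$. We obtain a linear relation among exponentials of $z_2$, with Laurent polynomial coefficients. In it the coefficient of $e^{(a+(s+1)b)z_2}$ is $\xi_{ab}(1/z_{12})$. By (∗), all the $\xi_{ab}$ vanish.

Therefore $\bar{\mathfrak f}$ contains $\mathfrak{sl}_2\otimes k[[z]]\theta_a\eta_a$ for each $a$. Take $h,e\in\mathfrak{sl}_2$ with $[h,e]=e\ne0$. The closure of a subalgebra of finite codimension in $\mathfrak f$ contains nonzero elements $h\otimes f_a\theta_a\eta_a$ for $a<s$, and a nonzero element $e\otimes f_s\theta_s\eta_s$. Their iterated bracket, of length $s$, is $e\otimes\prod_af_a\theta_a\eta_a\ne0$. ∎

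*Remark.* We leave open whether, for fixed $n\ge3$, the class of $\mathfrak n$ can be bounded in terms of $n$.

## 7. Bialgebra structures on smooth vector fields

In this section we show that Theorem 3.1 is not confined to formal fields. Let $M$ be a smooth manifold without boundary, of dimension $n\ge1$. The completed tensor square of $\operatorname{Vect}(M)$ is the space $\mathcal E$ of smooth sections of $TM\boxtimes TM$ over $M\times M$. For the passage from bialgebras to diffeomorphism groups of compact manifolds, see [R].

**Theorem 7.1.** *Every 1-cocycle $\delta:\operatorname{Vect}(M)\to\mathcal E$, continuous or not, equals $dr$ for a unique $r\in\mathcal E$. It is a Lie-bialgebra structure if and only if $r$ is skew-symmetric and satisfies the CYBE.*

*Proof.* (i) Fix $x\ne y$, and let $\mathfrak k$ consist of the fields vanishing at $x$ and $y$. Then $Y\mapsto\delta(Y)(x,y)$ is a cocycle of $\mathfrak k$ with values in $T_xM\otimes T_yM$.

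Every field with compact support in $M\setminus\{x,y\}$ is a sum of commutators of such fields. This follows from a partition of unity and the first line of (2.1), since a compactly supported function in a chart is a difference of squares of such functions. So the cocycle vanishes on these fields.

Let $\mathfrak k_1\subset\mathfrak k$ consist of the compactly supported fields vanishing near $y$, and let $\mathfrak k_2\subset\mathfrak k$ consist of the fields vanishing near $x$. Then $\mathfrak k=\mathfrak k_1+\mathfrak k_2$, and (3.2) holds at $(x,y)$. As in Lemma 3.2, there is a unique $r(x,y)$ such that $\delta(Y)(x,y)=Y.r(x,y)$ for all $Y\in\mathfrak k$.

(ii) Given two points, equal or not, take a chart $t$ containing both. Its domain need not be connected. Take a cutoff function $\chi$ supported in the chart and equal to 1 on a neighbourhood $U$ of the two points. For distinct $u,v\in U$, apply (i) to
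$$Y=\chi\cdot(t_i-v_i)^2\sum_a(t_a-u_a)\partial_a.$$
This field acts on $T_uM\otimes T_vM$ as $-(u_i-v_i)^2$. It is a combination of finitely many fixed fields, with coefficients polynomial in $u$ and $v$. Hence $s_i=(u_i-v_i)^2r$ extends smoothly to $U\times U$. In particular, $r$ is smooth off the diagonal.

(iii) Off the diagonal, put $\delta'=\delta-dr$. Let $x\ne y$, and let $X$ vanish near $y$. Choose a field $Y$ whose support avoids $x$ and the support of $X$, and which vanishes at $y$ with invertible linear part.

By (i), $\delta'(Y)(\cdot,y)=0$ near $x$, so $X.\delta'(Y)$ vanishes at $(x,y)$. Since $[X,Y]=0$, so does $Y.\delta'(X)$. Hence $\delta'(X)(x,y)=0$. The same holds if $X$ vanishes near $x$, and every field is a sum of fields of these two kinds. Thus $\delta'=0$.

(iv) We now extend $r$ across the diagonal. If $n\ge2$, the identity $(u_2-v_2)^2s_1=(u_1-v_1)^2s_2$ shows that $s_1$ vanishes to second order on the hyperplane $u_1=v_1$. So $s_1/(u_1-v_1)^2$ is a smooth extension of $r$.

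If $n=1$, write $r=(u-v)^{-e}\rho$ with $\rho$ smooth, starting from $e=2$. While $e\ge1$, equation (3.4) holds on $U$ for every field $f\partial$. It forces $\rho(u,u)=0$, so $e$ can be lowered. Thus $r$ is smooth, and $\delta=dr$ everywhere by continuity.

(v) As in Lemma 2.4, an invariant tensor on $M^l$ vanishes at all $l$-tuples of distinct points, and hence everywhere. Uniqueness, skew-symmetry and the CYBE now follow as in Theorem 3.1. ∎
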